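# Indefinite Cubic Strings and the Parseval Identity with the Cauchy Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Gekhtman and Szmigielski proved a Parseval identity with the Cauchy kernel $1/(x+y)$ for the cubic string $-\phi'''=zg\phi$ when $g$ is a finite sum of positive point masses. We show that neither positivity nor discreteness is needed. With Abel summation, the identity holds on test functions of class $H^{3/2}$ for every real distribution $g\in H^{-1}$, in particular for every finite signed measure. The exponent $3/2$ is sharp. On test functions of class $H^2$, a version holds for $g=v''$ with $v\in L^3$, which covers the shockpeakons of the Degasperis–Procesi equation. We also prove completeness of the root functions for signed measures, count the eigenvalues in each half-plane, and construct Cauchy biorthogonal polynomials for infinitely many masses of arbitrary signs.

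## 1. Masses of both signs, the Degasperis–Procesi equation and the Cauchy kernel

### 1.1 Peakons and antipeakons

The mass of a physical string is positive, and it supplies the inner product in which the normal modes are orthogonal. For strings arising from integrable wave equations, the mass is a momentum density and may change sign. Eckhardt and Kostenko [1] developed the theory of second order strings with real $H^{-1}$ weights, where the positive differential operator provides the inner product instead. No such substitute is available for the *cubic string*
$$-\phi'''=zg\phi,\qquad 0<\xi<1 .$$

This equation comes from the Degasperis–Procesi (DP) equation
$$m_t+um_x+3u_xm=0,\qquad m=u-u_{xx},$$
whose spectral problem $(\partial_x-\partial_x^3)\psi=zm\psi$ becomes a cubic string after a Liouville transformation [2]. Peakons give positive point masses and antipeakons give negative ones. The shockpeakons created in collisions [3] also contribute derivatives of Dirac masses.

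For finitely many positive masses, Bertola, Gekhtman and Szmigielski [4, Theorem 3.1] found four pairs of boundary conditions whose generalized Fourier transforms satisfy
$$\int fh\,dg=\iint\frac{\hat f_a(x)\hat h_b(y)}{x+y}\,d\alpha(x)\,d\beta(y).\tag{1.1}$$
They deduced that the transforms of the individual masses are Cauchy biorthogonal polynomials [5], that is, polynomials of successive degrees which are biorthogonal for the right side of (1.1).

Their proof uses a finite basis of eigenfunctions with positive simple eigenvalues. For finitely many masses of both signs, Szmigielski and Zhou [6, 7] found that eigenvalues can be complex, multiple, or in anti-resonance ($x+y=0$). Infinite strings raise the further questions of completeness and convergence. Already for $g=1$, the eigenfunction series can converge uniformly only to analytic functions [8]. Completeness and Abel summability for such irregular problems were studied in [9, 10], and singular coefficients are treated in [11]. To our knowledge, these results do not cover indefinite singular weights.

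We prove (1.1) for all real $g\in H^{-1}$ in Theorem 3.1, extend it to shockpeakons in Theorem 4.1, and prove sharpness in Theorem 5.1. Positivity is replaced by an estimate on the imaginary axis whose constant does not depend on $g$.

The multiplier behind this estimate is borrowed from Kato's smoothing argument for the KdV equation [12]. The summation method is Lidskii's [13]. Pairing a dissipative operator with an indefinite symmetric one is a familiar device in Krein space theory; see, for example, [14].

## 2. Indefinite cubic strings

Let $\mathcal H=\{f\in H^1(0,1):f(0)=0\}$ with norm $\|f\|=\|f'\|_{L^2}$, so that $\sup|f|\le\|f\|$. The dual norm is also written $\|\cdot\|$.

**Definition 2.1.** A *mass distribution* is a functional $g(F)=\int_0^1MF'\,d\xi$ on $\mathcal H$ with real $M\in L^2$. We put $(f,h)_g=g(fh)$ and $(gf)(F)=g(fF)$.

Thus $g=-M'$ is any real element of $H^{-1}$, with an optional mass at $1$. A finite signed measure on $(0,1]$ corresponds to $M(\xi)=g((\xi,1])$.

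We have $\|gf\|\le2\|g\|\|f\|$. The map $f\mapsto gf$ is compact from $\mathcal H$ to $\mathcal H^*$. This follows from the Arzelà–Ascoli theorem when $M\in C_c^\infty$, and by approximation in general.

Given $\ell\in\mathcal H^*$, we say that $\psi\in H^2$ solves $-\psi'''=\ell$ if there is a number $D_2\psi$ such that
$$\int_0^1\psi''F'\,d\xi=\ell(F)+(D_2\psi)F(1),\qquad F\in\mathcal H.\tag{2.1}$$
When $\ell$ is a measure, $D_2\psi=\psi''(1+0)$. We also set $D_0\psi=\psi(1)$ and $D_1\psi=\psi'(1)$.

**Definition 2.2.** The *boundary value problem of Type* $a=0,1,2$ is
$$-\psi'''=g(z\psi+f),\qquad \psi(0)=\psi'(0)=0,\qquad D_a\psi=0,\tag{2.2}$$
where $f\in\mathcal H$. Type 0 is the DP case.

In terms of $Y=(\psi,\ \psi',\ \psi''-M(z\psi+f))^T$, the differential equation is equivalent to
$$Y'=(E+zMN)Y+M\begin{pmatrix}0\\f\\-f'\end{pmatrix},\quad E=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\quad N=\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix},\tag{2.3}$$
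with $Y(1)=(D_0\psi,D_1\psi,D_2\psi)^T$. We use three solutions, all entire in $z$:

- $\phi(z)$ has $f=0$ and $Y(0)=(0,0,1)^T$.
- $w_f(z)$ has $Y(0)=0$.
- The adjoint solution $\phi_a^*(z)$ solves the homogeneous equation with $z$ replaced by $-z$. It has $D_{2-a}\phi_a^*=1$, and its other two end values are zero.

The *spectrum* of Type $a$ is the zero set of $\Delta_a(z)=D_a\phi(z)$. Note that $\Delta_a(0)\ge1/2$. Off the spectrum, (2.2) has the unique solution
$$R_a(z)f=w_f(z)-\frac{D_aw_f(z)}{\Delta_a(z)}\,\phi(z).\tag{2.4}$$
The operator $G_a=R_a(0)$ is compact on $\mathcal H$, and
$$U_a(z):=I+zR_a(z)=(I-zG_a)^{-1}.$$
The *root functions* at an eigenvalue $\lambda$ are the generalized eigenvectors of $G_a$ at $1/\lambda$. By Riesz–Schauder theory, the coefficients of the principal part of $R_a(z)f$ at $\lambda$ are root functions.

**Lemma 2.1.** *Let $\psi,\chi\in\mathcal H$ solve $-\psi'''=\ell$ and $-\chi'''=\tilde\ell$. If $\psi'(0)=0$, then*
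$$\ell(\chi)+\tilde\ell(\psi)=D_1\psi\,D_1\chi-D_2\psi\,D_0\chi-D_0\psi\,D_2\chi.\tag{2.5}$$
*For any value of $\psi'(0)$ and any real function $\rho$ with $\rho'=-1$,*
$$\begin{aligned}2\operatorname{Re}\ell(\rho\bar\psi)={}&3\|\psi\|^2+\rho(1)\big(|D_1\psi|^2-2\operatorname{Re}D_2\psi\,\overline{D_0\psi}\big)\\&-2\operatorname{Re}D_1\psi\,\overline{D_0\psi}-\rho(0)|\psi'(0)|^2.\end{aligned}\tag{2.6}$$

*Proof.* For (2.5), apply (2.1) to both functions and add, using $\psi''\chi'+\chi''\psi'=(\psi'\chi')'$. For (2.6), take $F=\rho\bar\psi$ and use
$$2\operatorname{Re}\int\rho\psi''\bar\psi'=\rho|\psi'|^2\Big|_0^1+\|\psi\|^2,\qquad \int\psi''\bar\psi=\psi'(1)\bar\psi(1)-\|\psi\|^2.\qquad\square$$

Write $[\psi]=\|\psi\|+|D_1\psi|$.

**Corollary 2.1.** *Let $\operatorname{Re}z=0$ and let $\psi\in\mathcal H$ solve $-\psi'''=zg\psi+\ell_0$. Suppose that $a=1$ or $D_a\psi=0$. Then, with an absolute constant $C_0$,*
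$$[\psi]\le C_0\big(\|\ell_0\|+|\psi'(0)|+|D_a\psi|\big).$$

*Proof.* In (2.6) take $\rho=1-\xi$ if $a=1$, and $\rho=3-\xi$ otherwise. The term containing $g$ drops out, because $g(\rho|\psi|^2)$ is real. Since $|D_0\psi|\le\|\psi\|$ and $\|\rho\psi\|\le4\|\psi\|$, we obtain
$$2\|\psi\|^2+|D_1\psi|^2\le8\|\ell_0\|\|\psi\|+3|\psi'(0)|^2+2|D_a\psi|^2.\qquad\square$$

**Lemma 2.2.** *For every $\varepsilon>0$, the function $\Delta_a$, the end values of $w_f$, and the $H^2$ norms of $\phi$ and $w_f$ are $O(\exp(\varepsilon|z|^{1/2}))$.*

*Proof.* It suffices to bound the transition matrix of (2.3). Choose $M_0\in C^1[0,1]$ with $\|M-M_0\|_{L^1}\le\varepsilon^2$, and put $q=\varepsilon|z|^{1/2}$. In the variables
$$Y_1,\qquad Y_2/q,\qquad (Y_3+zM_0Y_1)/q^2,$$
the coefficient matrix has row-sum norm at most $q+|z||M-M_0|/q+|z||M_0'|/q^2$. Its integral is at most $2\varepsilon|z|^{1/2}+C_\varepsilon$. The change of variables and its inverse grow polynomially in $|z|$. Since $\varepsilon$ is arbitrary, Gronwall's inequality completes the proof. $\square$

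For $1\le\sigma\le2$, define the spaces of test functions
$$\mathcal T_a^\sigma=\{f\in H^\sigma(0,1):\ f(0)=0,\text{ and }f(1)=0\text{ if }a\ne2\}.$$
We measure the smoothness of $f\in\mathcal T_a^1$ by the rescaled Peetre functional
$$\omega(f,r)=\inf\{r\|f_1\|+\|f_2\|_{H^2}:\ f=f_1+f_2,\ f_2\in\mathcal T_a^2\},\qquad r\ge1.$$

**Theorem 2.1.** *Let $g$ be any mass distribution and let $a\in\{0,1,2\}$.*

1. *The spectrum avoids the imaginary axis. There are radii $r_n\to\infty$ such that $|\Delta_a|\ge1/2$ on $|z|=r_n$.*
2. *Let $f,h\in\mathcal T_a^1$, $\operatorname{Re}z=0$ and $r=1+|z|$. With $C$ depending only on $\|g\|$,*
$$\|U_a(z)f\|\le C\omega(f,r),\qquad |(U_a(z)f,h)_g|\le\frac Cr\,\omega(f,r)\,\omega(h,r).\tag{2.7}$$
3. *If $f,h\in\mathcal T_a^{3/2}$, then $(U_a(z)f,h)_g$ is bounded on the imaginary axis and tends to zero at infinity along it.*

*Proof.* Corollary 2.1 excludes imaginary eigenvalues. Wiman's theorem [15, §3.1] states that a nonconstant entire function with $\max_{|z|=r}\log|\Delta|=o(r^{1/2})$ has unbounded minimum modulus. This gives the radii. For constant $\Delta_a$, any radii will do.

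For item 2, split $f=f_1+f_2$ as in the definition of $\omega$. Corollary 2.1 gives $[R_af_j]\le C\|f_j\|$ for $j=1,2$.

The function $u=U_af_2$ solves $-u'''=zgu+\ell_0$, where $\ell_0(F)=\int f_2''F'$ and $D_2u=zD_2R_af_2$. It satisfies $u'(0)=f_2'(0)$. Moreover $D_au=0$ if $a\neq1$, and $D_1u=f_2'(1)$ if $a=1$. Corollary 2.1 therefore bounds $[u]$, and hence
$$|z|\,[R_a(z)f_2]\le C_1\|f_2\|_{H^2}\tag{2.8}$$
with an absolute constant $C_1$. Consequently $r[R_af]\le C\omega(f,r)$, which implies the first inequality in (2.7).

Split $h=h_1+h_2$ in the same way and let $\psi=R_af$. Since $(D_2\psi)h_2(1)=0$, equation (2.1) gives
$$(U_af,h_2)_g=(D_1\psi)\,h_2'(1)-\int_0^1\psi'h_2''\,d\xi.\tag{2.9}$$
Thus $|(U_af,h)_g|\le C\|U_af\|\|h_1\|+C[\psi]\|h_2\|_{H^2}$, and the second inequality follows.

For item 3, expand $f'=\sum_{j\ge0}c_j\cos\pi j\xi$. Then $c_0=f(1)$, and $f\in H^{3/2}$ means $\sum j|c_j|^2<\infty$. Take for $f_2'$ the sum of the terms with $j\le r$. By dominated convergence,
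$$\omega(f,r)^2\le C\sum_j\min(j+1,r)^2|c_j|^2=o(r).$$
The same holds for $h$, so (2.7) applies. $\square$

We end this section with the kernel of the Parseval identity. By (2.5),
$$K_{ab}(x,y):=\frac{(\phi(x),\phi(y))_g}{\Delta_a(x)\Delta_b(y)}=\frac{\Delta_1(x)\Delta_1(y)-\Delta_2(x)\Delta_0(y)-\Delta_0(x)\Delta_2(y)}{(x+y)\,\Delta_a(x)\Delta_b(y)}.\tag{2.10}$$

**Definition 2.3.** The *admissible pairs* and their *Weyl functions* are those of [4]:

| $ab$ | 00 | 01 | 12 | 22 |
|---|---|---|---|---|
| $W$ | $\Delta_1/\Delta_0$ | $\Delta_2/\Delta_0$ | $\Delta_2/\Delta_1$ | $-\Delta_1/\Delta_2$ |
| $\widetilde W$ | $\Delta_1/\Delta_0$ | $-\Delta_0/\Delta_1$ | $-\Delta_0/\Delta_2$ | $-\Delta_1/\Delta_2$ |

For each of them, $(x+y)K_{ab}(x,y)-W(x)\widetilde W(y)$ is a function of $x$ plus a function of $y$.

## 3. Generalized Fourier transform and the Parseval identity

**Definition 3.1.** As in [4], the *generalized Fourier transform* of $f\in\mathcal H$ is
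$$\hat f_a(z)=(-1)^a(\phi_a^*(z),f)_g.$$

For $t>0$, put $e_t(z)=\exp(-\sqrt{\pm tz})$ when $\pm\operatorname{Re}z>0$, with the principal square root. A sum over a spectrum will always mean the limit of the sums over the discs $|z|<r_n$.

**Definition 3.2.** The *Cauchy pairing* of entire functions $p,q$ is $\langle p|q\rangle=\lim_{t\to0}\lim_{s\to0}\langle p|q\rangle_{t,s}$, where
$$\langle p|q\rangle_{t,s}=\sum_{\Delta_a(\lambda)=0}\ \sum_{\Delta_b(\mu)=0}\ \operatorname*{Res}_{x=\lambda}\operatorname*{Res}_{y=\mu}\ e_t(x)e_s(y)\,p(x)q(y)\,K_{ab}(x,y).$$

**Remark 3.1.** When $\lambda+\mu\ne0$, only $W(x)\widetilde W(y)/(x+y)$ contributes to the double residue. For simple spectra without anti-resonances we therefore have
$$\langle p|q\rangle_{t,s}=\iint\frac{e_t(x)p(x)\,e_s(y)q(y)}{x+y}\,d\alpha(x)\,d\beta(y),$$
where the atoms of $\alpha,\beta$ are the residues of $W,\widetilde W$.

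**Example 3.1.** For $g=\delta_{1/3}-\delta_{2/3}$ the trace of $G_0$ vanishes, so the two eigenvalues of Type 0 are opposite. The double integral in (1.1) is then undefined. Definition 3.2 still applies, because the numerator in (2.10) is divisible by $x+y$.

**Lemma 3.1.** *For $f\in\mathcal H$, the series*
$$S_t^af=-\sum_{\Delta_a(\lambda)=0}\operatorname*{Res}_{z=\lambda}\ e_t(z)\hat f_a(z)\frac{\phi(z)}{\Delta_a(z)}$$
*converges in $H^2$, and*
$$f-S_t^af=\int_{\mathbb R}k(\tau)\,U_a(i\tau/t)f\,d\tau,\qquad k(\tau)=\frac{e^{-\sqrt{|\tau|/2}}\sin\sqrt{|\tau|/2}}{\pi|\tau|}.\tag{3.1}$$

*Proof.* Let $Y$ and $Y^*$ be the vectors of $w_f$ and $\phi_a^*$. By (2.3), their concomitant satisfies
$$(Y_1^*Y_3-Y_2^*Y_2+Y_3^*Y_1)'=-M(f\phi_a^*)'.$$
Integration gives $D_aw_f=-\hat f_a$, so (2.4) reads
$$R_a(z)f=w_f(z)+\hat f_a(z)\phi(z)/\Delta_a(z).\tag{3.2}$$

Apply the residue theorem to $e_tR_af$ in the right and left halves of the disc $|z|<r_n$. On the arcs $|e_t|\le\exp(-\sqrt{tr_n/2})$, so their contribution tends to zero in $H^2$ by Lemma 2.2.

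On the imaginary axis, $[R_af]$ is bounded by Corollary 2.1. By (2.1), $(R_af)''$ differs from its mean value $D_1R_af$ by $O(1+|z|)$ in $L^2$. Hence the integrals along the axis converge in $H^2$.

At $i\tau/t$, the right boundary value of $e_t$ minus the left one equals $-2\pi i\tau k(\tau)$. Therefore
$$S_t^af=-\int_{\mathbb R}k(\tau)\,\frac{i\tau}t\,R_a(i\tau/t)f\,d\tau.\tag{3.3}$$
Finally $k\in L^1$ and $\int k=\frac4\pi\int_0^\infty e^{-u}u^{-1}\sin u\,du=1$, which gives (3.1). $\square$

We can now prove the main result.

**Theorem 3.1 (Parseval identity).** *Let $g$ be any mass distribution and $ab$ an admissible pair. For all $f,h\in\mathcal T_a^{3/2}$, the following pairings exist and*
$$(f,h)_g=\langle\hat f_a|\hat h_b\rangle=\langle\hat h_a|\hat f_b\rangle.$$
*If $f,h\in\mathcal T_a^2$, then $t$ and $s$ may tend to zero independently.*

*Proof.* By (2.10) and Lemma 3.1,
$$\langle\hat f_a|\hat h_b\rangle_{t,s}=(S_t^af,S_s^bh)_g=(f,h)_g+(S_t^af-f,h)_g+(S_t^af,S_s^bh-h)_g.\tag{3.4}$$
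The middle term tends to zero with $t$, by (3.1), item 3 of Theorem 2.1 and dominated convergence.

Every admissible pair has $a=0$ or $b=2$. Hence $S_t^af\in\mathcal T_b^2$, and also $h\in\mathcal T_b^{3/2}$. For fixed $t$, the same argument for Type $b$ shows that the last term tends to zero with $s$. This proves the first equality. The second follows by symmetry of $(f,h)_g$.

If $f,h\in\mathcal T_a^2$, then $S_t^af$ and $S_s^bh$ are bounded in $\mathcal H$ by (2.7) and (3.1). The functionals $g(S_s^bh-h)$ thus lie in a compact set. They tend to zero on the dense subspace $\mathcal T_b^2$ of $\mathcal T_b^1$, so they tend to zero in norm on $\mathcal T_b^1$. The last term of (3.4) therefore tends to zero uniformly in $t$. $\square$

**Remark 3.2.** For finitely many positive masses, the sums are finite and the factors $e_t,e_s$ can be dropped. Every function on the support extends to a smooth test function. Theorem 3.1 then reduces to (1.1).

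The next corollary inverts the transform.

**Corollary 3.1.** *Let $g$ be a finite signed measure, with no mass at $1$ unless $a=2$. For $f\in\mathcal T_a^2$, $S_t^af\to f$ uniformly on the support of $g$ as $t\to0$. The root functions of Type $a$ are complete in $L^p(|g|)$ for $1\le p<\infty$.*

*Proof.* The family $S_t^af$ is bounded in $\mathcal H$, hence precompact in $C[0,1]$. Any limit point $f_*$ as $t\to0$ satisfies $\int(f_*-f)h\,dg=0$ for all $h\in\mathcal T_a^2$. Thus $f_*=f$ on the support. Each $S_t^af$ is a uniform limit of finite sums of root functions, and $\mathcal T_a^2$ is dense in $L^p(|g|)$. $\square$

For finitely many masses, the absence of imaginary eigenvalues and the following count go back to Szmigielski and Zhou [6, 7]; see [6, §4] for three masses.

**Theorem 3.2.** *Let $a=0$ or $2$. Let $\kappa_\pm\le\infty$ be the supremum of the dimensions of subspaces of $\mathcal T_a^1$ on which $\pm(f,\bar f)_g$ is positive definite. Then exactly $\kappa_\pm$ eigenvalues, counted with algebraic multiplicity, satisfy $\pm\operatorname{Re}\lambda>0$.*

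*For a signed measure on $(0,1)$, $\kappa_+$ and $\kappa_-$ are the numbers of points, possibly infinite, in the supports of its positive and negative parts.*

*Proof.* Let $\mathcal L_\pm$ be the span of the root functions with $\pm\operatorname{Re}\lambda>0$. Let $A=G_a^{-1}$ on $\mathcal L=\mathcal L_+\oplus\mathcal L_-$. By (2.5),
$$2\operatorname{Re}(A\psi,\bar\psi)_g=|D_1\psi|^2\ge0,\qquad\psi\in\mathcal L.$$
So the Hermitian form is nonincreasing along $e^{-tA}\psi$. For $\psi\in\mathcal L_\pm$ it tends to zero as $t\to\pm\infty$. Hence $\pm(\psi,\bar\psi)_g\ge0$ on $\mathcal L_\pm$.

Suppose that $f_1,\dots,f_d\in\mathcal T_a^1$ have a positive definite Gram matrix. By density we may take them in $\mathcal T_a^2$. Since $S_t^a$ commutes with conjugation, Theorem 3.1 shows that the $S_t^af_j$ have a positive definite Gram matrix for small $t$. Truncating their series gives a positive definite subspace of $\mathcal L$ of dimension $d$. It meets $\mathcal L_-$ trivially, so $\kappa_+\le\dim\mathcal L_+$.

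Now represent the form by a bounded self-adjoint operator $Q$ on $\mathcal T_a^1$. If $\dim\mathcal L_+>\kappa_+$, some nonzero $\psi\in\mathcal L_+$ is orthogonal to the positive spectral subspace of $Q$. Since $(\psi,\bar\psi)_g\ge0$, this forces $Q\psi=0$ and hence $G_a\psi=0$. That is impossible on $\mathcal L$. The other sign is treated identically.

The last assertion follows from the density of $\mathcal T_a^1$ in $L^2(|g|)$. $\square$

**Theorem 3.3 (Biorthogonal polynomials).** *Let $g=\sum_{j\ge0}g_j\delta_{\xi_j}$, where $1>\xi_0>\xi_1>\dots>0$, the $g_j$ are real and nonzero, and $\sum|g_j|<\infty$. For an admissible pair, put*
$$p_j(x)=(-1)^a\phi_a^*(\xi_j;x),\qquad q_j(y)=(-1)^b\phi_b^*(\xi_j;y).$$
*These are polynomials of exact degree $j$, and $\langle p_i|q_j\rangle=\delta_{ij}/g_j$.*

*Proof.* Integrating the adjoint equation from the right end gives
$$p_j(x)=\frac{(1-\xi_j)^{2-a}}{(2-a)!}-\frac x2\sum_{i<j}g_i(\xi_i-\xi_j)^2p_i(x),$$
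and likewise for $q_j$. The degrees follow by induction. A smooth bump equal to $1$ at $\xi_j$ and to $0$ at the other masses has transforms $g_jp_j$ and $g_jq_j$. Apply Theorem 3.1 to two such bumps. $\square$

## 4. Cubic strings with dipoles

The constant in (2.8) does not depend on $g$, which lets us go beyond $H^{-1}$. Let $v\in L^3(0,1)$ be real. We consider $g=v''$, with
$$(f,h)_g=\int_0^1v\,(fh)''\,d\xi,\qquad f,h\in\mathcal T_0^2.$$
This includes all finite real combinations of $\delta$ and $\delta'$ at interior points. Third order operators with a coefficient of this order of singularity have also been studied by Bondarenko [16].

Suppose first that $v$ is Lipschitz with compact support, so that $M=-v'$. The substitution $\widetilde Y=e^{zvN}Y$ turns the homogeneous system (2.3) into
$$\widetilde Y'=P(zv)\widetilde Y,\qquad P(\theta)=e^{\theta N}Ee^{-\theta N}=\begin{pmatrix}-\theta&1&0\\-\frac32\theta^2&2\theta&1\\\theta^3&-\frac32\theta^2&-\theta\end{pmatrix}.\tag{4.1}$$
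The transition matrix of (4.1) depends continuously on $zv\in L^3$, uniformly in both space variables. We use this to define $\Delta_a$, $K_{00}$ and $\hat f_0$ for general $v$, as limits along real $v_j\in C_c^\infty(0,1)$ converging to $v$ in $L^3$.

**Theorem 4.1.** *These limits exist, and $\Delta_0$ has no imaginary zeros. There are radii $r_n\to\infty$ and an analytic function $\Psi$ on $\operatorname{Re}z>0$, depending only on $v$, with the following property. If $e_t(z)=e^{-t\Psi(\pm z)}$ for $\pm\operatorname{Re}z>0$, then for all $f,h\in\mathcal T_0^2$,*
$$(f,h)_g=\lim_{t\to0}\sum_\lambda\ \lim_{s\to0}\sum_\mu\ \operatorname*{Res}_{x=\lambda}\operatorname*{Res}_{y=\mu}\ e_t(x)e_s(y)\hat f_0(x)\hat h_0(y)K_{00}(x,y),$$
*where $\lambda$ and $\mu$ run over the zeros of $\Delta_0$.*

*Proof.* **Step 1: passage to the limit.** For $v\in C_c^\infty$, put
$$\check h(x)=(\phi(x),h)_g,\qquad F_1(x)=(U_0(x)f,h)_g,\qquad F_2(x,y)=(\phi(x),U_0(y)h)_g.$$
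Integration by parts gives
$$z\hat f_0=\phi_0^{*\prime}(0)f'(0)+\int\phi_0^{*\prime}f'',\qquad z\check h=\Delta_1h'(1)-\int\phi'h''.$$
With $\psi=R_0(y)h$, identity (2.5) gives
$$(x+y)F_2=x\check h(x)+y\Delta_1(x)D_1\psi-y\Delta_0(x)D_2\psi.\tag{4.2}$$

The function $U_0(z)f$ is the first component of the solution of
$$\widetilde Y'=P(zv)\widetilde Y+f''(0,1,-zv)^T,\qquad \widetilde Y_1(0)=\widetilde Y_1(1)=0,\quad\widetilde Y_2(0)=f'(0).$$
Here, as in (4.1), $\widetilde Y_1'=\widetilde Y_2-zv\widetilde Y_1$, and the end values are the components of $\widetilde Y(1)$.

These formulas and (2.9) show that the entire functions $\Delta_a$, $\hat f_0$, $\check h$, $\Delta_0F_1$ and $\Delta_0(y)F_2$ converge locally uniformly as $v_j\to v$. Division by $z$ or by $x+y$ preserves this convergence, by the maximum principle. By (3.2),
$$F_1(x)-\frac{x\hat f_0(x)\check h(x)}{\Delta_0(x)}\quad\text{and}\quad F_2(x,y)-y\hat h_0(y)\Delta_0(x)K_{00}(x,y)\quad\text{are entire.}\tag{4.3}$$
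This also persists in the limit, again by the maximum principle.

For $v\in C_c^\infty$ and imaginary $z$, the expression $2\operatorname{Re}\phi''\bar\phi-|\phi'|^2$ is constant, hence zero. So $X=|\phi|^2$ satisfies $X''=3|\phi'|^2$ and $4XX''\ge3X'^2$. Thus $X^{1/4}$ is convex. It equals $\xi/\sqrt2$ near $0$, so $|\Delta_0(z)|\ge1/2$. This bound survives in the limit. So do the bounds $F_1(x)=O(1/|x|)$ and $D_1\psi=O(1/|y|)$ on the imaginary axis, which follow from (2.8) and (2.9).

**Step 2: choice of $\Psi$.** Take a smooth $v_0$ with $\|v-v_0\|_{L^3}\le\varepsilon$. The vector $e^{-zv_0N}\widetilde Y$ satisfies a system with matrix $P(z(v-v_0))-zv_0'N$. Rescale it by $\operatorname{diag}(1,q^{-1},q^{-2})$ with $q=\varepsilon|z|$. The integral of the norm of the new matrix is at most $C\varepsilon|z|+C_\varepsilon$. Hence $\Delta_0$, $\Delta_0F_1$ and $\Delta_0D_1\psi$ are $O(e^{\Omega(|z|)})$ for some $\Omega(r)=o(r)$ depending only on $v$.

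We use the minimum modulus theorem [17, Ch. I, Theorem 11]. For an entire function $\Delta$ with $\Delta(0)=1$ and any $R>0$, it provides a circle $|z|=r\in[R/2,R]$ on which
$$\log|\Delta|\ge-C\max_{|z|=2eR}\log|\Delta|,$$
with $C$ absolute. It gives $r_n\to\infty$ and $\gamma_n\to0$ such that $e^{\Omega(r_n)}/|\Delta_0|\le e^{\gamma_n^2r_n}$ on $|z|=r_n$. After enlarging $\gamma_n$ and passing to a subsequence, we have $\gamma_nr_n\to\infty$ and $\sum\gamma_n<\infty$. Put
$$\Psi(z)=\sum_n\frac{\gamma_nr_nz}{z+r_n}.$$
In the closed right half-plane, $\operatorname{Re}\Psi\ge0$ and $|\Psi|\le C|z|$. On its arcs $|z|=r_n$ we have $\operatorname{Re}\Psi\ge\gamma_nr_n/2$.

**Step 3: summation.** Suppose that $\Delta_0\Phi$ is entire and $O(e^\Omega)$, and that $\Phi=O(1/|z|)$ on the imaginary axis. Integrate $e_t\Phi/z$ around the two half-discs, indented at $0$. The large arcs contribute nothing in the limit, so
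$$-\sum_\lambda\operatorname*{Res}_{z=\lambda}\frac{e_t\Phi}z=\Phi(0)+\frac1{2\pi i}\int_{-i\infty}^{i\infty}\big(e^{-t\Psi(z)}-e^{-t\Psi(-z)}\big)\frac{\Phi(z)}z\,dz.\tag{4.4}$$
The difference of exponentials is at most $C\min(1,t|z|)$ in modulus. Hence the right side tends to $\Phi(0)$ as $t\to0$.

Apply this first to
$$\Phi(y)=\operatorname*{Res}_{x=\lambda}\ e_t(x)\hat f_0(x)F_2(x,y)/\Delta_0(x).$$
The hypotheses follow from (4.2), whose last term contributes no residue for large $|y|$. Since $F_2(x,0)=\check h(x)$, (4.3) shows that the inner limit in the theorem equals $-\operatorname{Res}_{x=\lambda}e_tF_1/x$. A second application, with $\Phi=F_1$, gives $F_1(0)=(f,h)_g$. $\square$

## 5. Sharpness of the class of test functions

We return to the setting of Section 3, with the pair 00. For $f,h\in\mathcal T_0^1$ we have $\omega(h,r)=o(r)$ and $\omega(S_t^0f,r)=O(1)$. By (2.7) and (3.1), the inner limit in Definition 3.2 still exists and equals $(S_t^0f,h)_g$. The outer limit can fail to exist.

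**Theorem 5.1.** *In each of the following cases, there are $g$ and $f,h\in\mathcal T_0^\sigma$ such that $(S_t^0f,h)_g$ is unbounded as $t\to0$:*

1. *$\sigma\in(1,3/2)$ is arbitrary and $g$ is a mass distribution;*
2. *$\sigma=1$ and $g$ is a purely atomic finite signed measure on $(0,1)$.*

*Such $g$ form a residual set, for the norm of $\mathcal H^*$ in case 1 and for total variation in case 2.*

In particular, for signed measures Theorem 3.1 does not extend to $L^2(|g|)$.

*Proof.* Let $\mathcal N(g)$ be the supremum of $|(S_t^0f,h)_g|$ over $0<t\le1$ and over $f,h$ in the unit ball of $\mathcal T_0^\sigma$. By (3.3) and Corollary 2.1, each of these quantities is continuous in $g$, so $\mathcal N$ is lower semicontinuous. For fixed $g$, they are uniformly bounded when $t$ stays away from $0$. By the theorems of Baire and Banach–Steinhaus, it suffices to show that $\mathcal N$ is unbounded on every ball.

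Nonzero finite sums of atoms in $(0,1)$ are dense in both spaces. Fix such a sum $g_0$, with leftmost atom at $L$, and fix $\eta>0$. Put $I=[L/8,L/4]$ and $c=L/2$. A *tent* will mean a piecewise linear bump of height $1$ and half-width $d$. We let $d\to0$ and, for a small $\gamma>0$, make the following choices.

- In case 1, $\Lambda$ is a row of adjacent tents filling $I$, $f=d\Lambda$, and $\varepsilon=d^{1-\gamma}$.
- In case 2, $\Lambda$ is one tent centred in $I$, $f=\Lambda$, and $\varepsilon=d^{4/3-\gamma}$.

Set
$$v=\eta d\Lambda,\qquad g=g_0+\varepsilon\delta_c+v''.$$
For small $d$, $g$ is within $5\eta$ of $g_0$. We also have $v/\varepsilon\to0$ in $L^3$. The measures $gf=v''f$ have bounded variation and converge weakly to $-\nu$. Here $\nu=\eta1_I\,d\xi$ in case 1, and $\nu$ is an atom of mass $2\eta$ in case 2.

Fix an imaginary $\zeta\ne0$ and let $\psi_d=R_0(\zeta/\varepsilon)f$. By Corollary 2.1, $\|\psi_d\|$ is bounded uniformly in $d$ and $\zeta$. The function $\psi_d$ is quadratic on fixed intervals next to $0$ and on both sides of $L$. Hence $\psi_d''(0)$ and the jump of $\psi_d''$ at $L$ are bounded. That jump equals $-(\zeta/\varepsilon)g_0(\{L\})\psi_d(L)$, so $\psi_d(L)\to0$.

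On $[0,L]$, variation of constants gives
$$\psi_d(\xi)=\psi_d''(0)C_d(\xi,0)-\int_0^\xi C_d(\xi,\xi')\,d\big(gf+\zeta\psi_d(c)\delta_c\big)(\xi').$$
Here $C_d$ is the $(1,3)$ entry of the transition matrix for the weight $v''$ at $z=\zeta/\varepsilon$. The unitriangular substitution in (4.1) leaves this entry unchanged. Since $zv\to0$ in $L^3$, we get $C_d\to(\xi-\xi')^2/2$ uniformly.

By compactness, $\psi_d$ therefore converges uniformly on $[0,L]$ to the unique solution of
$$-\psi'''=\zeta\psi(c)\delta_c-\nu,\qquad\psi(0)=\psi'(0)=\psi(L)=0.$$
The Green function of $-d^3/d\xi^3$ with these conditions is
$$\Gamma(\xi,\xi')=\tfrac12\big(\xi^2(1-\xi'/L)^2-(\xi-\xi')_+^2\big),$$
which is positive on $(0,L)^2$. Put $\lambda_0=1/\Gamma(c,c)$. Solving for $\psi(c)$ gives
$$(R_0(\zeta/\varepsilon)f,f)_g\to c_0+\frac{c_1}{\lambda_0-\zeta},\qquad c_1=\lambda_0^2\int\Gamma(c,\cdot)\,d\nu\int\Gamma(\cdot,c)\,d\nu>0,$$
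with $c_0$ independent of $\zeta$.

Insert this into (3.3) with $t=\varepsilon$ and use dominated convergence. The constant $c_0$ drops out because $\tau k(\tau)$ is odd. The residue computation of Lemma 3.1, applied to $1/(\lambda_0-\zeta)$, then gives
$$\varepsilon\,(S_\varepsilon^0f,f)_g\to c_1e^{-\sqrt{\lambda_0}}>0.$$
Thus $\mathcal N(g)\ge c_2\,\varepsilon^{-1}\|f\|_{H^\sigma}^{-2}$ for small $d$, with $c_2>0$.

In case 1, the bound $\|f'(\cdot+u)-f'\|_{L^2}^2\le C\min(1,|u|/d)$ gives $\|f\|_{H^\sigma}^2\le Cd^{2-2\sigma}$. Hence $\mathcal N(g)\ge c_3d^{2\sigma-3+\gamma}$. In case 2, $\|f\|_{H^1}^2\le C/d$, so $\mathcal N(g)\ge c_3d^{\gamma-1/3}$. For small $\gamma$, both lower bounds tend to infinity. $\square$

## References

1. J. Eckhardt, A. Kostenko, *The inverse spectral problem for indefinite strings*, Invent. Math. 204 (2016).
2. H. Lundmark, J. Szmigielski, *Degasperis–Procesi peakons and the discrete cubic string*, Int. Math. Res. Pap. (2005), no. 2.
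3. H. Lundmark, *Formation and dynamics of shock waves in the Degasperis–Procesi equation*, J. Nonlinear Sci. 17 (2007).
4. M. Bertola, M. Gekhtman, J. Szmigielski, *Cubic string boundary value problems and Cauchy biorthogonal polynomials*, arXiv:0904.2188.
5. M. Bertola, M. Gekhtman, J. Szmigielski, *Cauchy biorthogonal polynomials*, J. Approx. Theory 162 (2010).
6. J. Szmigielski, L. Zhou, *Peakon-antipeakon interactions in the Degasperis–Procesi equation*, arXiv:1301.0171.
7. J. Szmigielski, L. Zhou, *Colliding peakons and the formation of shocks in the Degasperis–Procesi equation*, Proc. R. Soc. A 469 (2013).
8. J. W. Hopkins, *Some convergent developments associated with irregular boundary conditions*, Trans. Amer. Math. Soc. 20 (1919).
9. A. A. Shkalikov, *Completeness of eigen and associated functions of an ordinary differential operator with nonregular uncoupled boundary conditions*, Funct. Anal. Appl. 10 (1976).
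10. A. G. Kostyuchenko, A. A. Shkalikov, *Summability of eigenfunction expansions of differential operators and convolution operators*, Funct. Anal. Appl. 12 (1978).
11. S. Buterin, *Operator-differential expressions: regularization and completeness of the root functions*, arXiv:2507.14545.
12. T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).
13. V. B. Lidskii, *Summability of series in the principal vectors of non-selfadjoint operators*, Trudy Moskov. Mat. Obshch. 11 (1962).
14. S. G. Pyatkov, N. L. Abasheeva, *Solvability of boundary value problems for operator-differential equations of mixed type: the degenerate case*, Siberian Math. J. 43 (2002).
15. R. P. Boas, *Entire Functions*, Academic Press, 1954.
16. N. P. Bondarenko, *Third-order differential operators with a second-order distributional coefficient*, as cited in [11].
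17. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, 1980.
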